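\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\P{\mathbb{P}}
\def\disk{\mathbb{D}}
\def\A{\mathcal{A}}
\def\Sing{{\sf{Sing}}}
\def\Out{{\sf{Out}}}
\def\GL{{\sf{GL}}}
\def\PGL{{\sf{PGL}}}
\def\SL{{\sf{SL}}}
\def\SU{{\sf{SU}}}
\def\SO{{\sf{SO}}}
\def\tr{{\sf{tr}}}
\def\Ad{{\sf{Ad}}}
\def\mA{{\sf{A}}}
\def\mB{{\sf{B}}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Real ellipses and the hyperbolicity of trace maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat proved that, on a connected real character surface of the once
punctured torus or of the four punctured sphere, the bounded complex orbits
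of a pseudo-Anosov mapping class are real and form a uniformly hyperbolic set.
We give a short proof of this theorem and of its converse for the torus.
The starting point is that two simple curves can have elliptic traces
simultaneously only at real points. The maximum principle and Montel's
theorem turn this into hyperbolicity. No deformation of the parameters and
no study of tangencies is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Character surfaces and their real dynamics}

Let $F_2=\langle\alpha,\beta\rangle$ be the fundamental group of the once
punctured torus. The character of a representation $\rho:F_2\to\SL(2,\C)$ is
determined by the traces $x,$ $y,$ $z$ of $\rho(\alpha),$ $\rho(\beta),$
$\rho(\alpha\beta).$ The characters with $\tr\,\rho[\alpha,\beta]=D-2$ form
the cubic surface
$$
S_D:\quad x^2+y^2+z^2=xyz+D,
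$$
on which the mapping class group $\Out(F_2)=\GL(2,\Z)$ acts by polynomial
automorphisms, the trace maps. An element $f$ is pseudo-Anosov when the
spectral radius $\lambda(f)$ of its matrix is larger than $1.$

We write $K(f)$ for the set of complex points whose full orbit is bounded,
and $K(f,\R)$ for its real part. Both are compact, and all other orbits
escape to infinity in at least one direction. The topological entropy of $f$
on the complex (resp. real) surface is its entropy on $K(f)$ (resp. $K(f,\R)$).
Our aim is a new proof of the following result \cite[Theorem 1.2]{Cantat}.

\begin{thm}[Cantat]\label{thm:torus}
Let $D\in\R$ and let $f$ be pseudo-Anosov. The entropy of $f$ on $S_D(\R)$ is
at most $\log\lambda(f),$ and the following are equivalent:
\begin{enumerate}
\item this entropy equals $\log\lambda(f)$;
\item every periodic point of $f$ in $S_D(\C)$ is real;
\item this entropy is positive and $K(f,\R)$ is uniformly hyperbolic;
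\item $S_D(\R)$ is connected;
\item $D\geq 4.$
\end{enumerate}
\end{thm}

We also prove the general form \cite[Theorem 5.10]{Cantat}. It concerns the
character surfaces of the four punctured sphere,
\begin{equation}\label{eq:surface}
S:\quad x^2+y^2+z^2+xyz=Ax+By+Cz+D,
\end{equation}
and the group $\A$ of automorphisms recalled in \S\ref{par:surfaces}.

\begin{thm}[Cantat]\label{thm:sphere}
Let $A,B,C,D$ be real numbers such that $S(\R)$ is connected, and let $f$ be
a hyperbolic element of $\A.$ Then
\begin{enumerate}
\item $K(f)$ is a compact subset of $S(\R)$;
\item $K(f)$ is uniformly hyperbolic;
\item the entropy of $f$ on $S(\R)$ is $\log\lambda(f)$;
\item $f$ has a unique probability measure of maximal entropy; its support
is $K(f),$ and the saddle periodic points equidistribute towards it.
\end{enumerate}
\end{thm}

Singular surfaces, such as the Cayley cubic $S_4,$ are included. Their
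singular points are nodes, and hyperbolicity is meant in the orbifold sense
(see \S\ref{par:orbifold}).

\subsection{Earlier work}

For the Fibonacci trace map, hyperbolicity was obtained with cone fields by
Casdagli \cite{Casdagli} for large $D,$ and by Damanik and Gorodetski
\cite{DG} for $D$ slightly larger than $4.$ The only proof we know for all
parameters is that of \cite{Cantat}. It first shows that the real entropy is
maximal. It then carries over from H\'enon maps the work of Bedford, Lyubich
and Smillie \cite{BLS}, and the Bedford--Smillie theory of quasi-hyperbolicity
and tangencies \cite{BS:2002,BS:2004}. Finally, it excludes tangencies by
following one-sided periodic points and their invariant manifolds along a
deformation to the Cayley cubic.

\subsection{Strategy}

We stay on one surface and use the ellipses $C_s=\{x=s\},$ $s\in[-1,1].$
At a non real point of $C_s,$ every other simple curve acts as a strict
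contraction of a disk, so its trace is not in $(-2,2).$ Hence
$f^n(C_s)$ and $f^{-n}(C_{s'})$ meet only at real points. By the maximum
principle these intersections accumulate on all of $K(f),$ which is therefore
real. By Rolle's theorem, the curves $f^n(C_s)$ contain disks of a definite
size through the intersection points. The backward images of these disks stay
bounded, so they come close to the real set $K(f),$ and a holomorphic disk
that is almost real is small. This gives the unstable directions.

Several ingredients are borrowed. Complexifying a rotation angle to get a
contraction of the disk is Herman's idea \cite{Herman} (see also \cite{AB}).
Lemma \ref{lem:escape} is a variant of the escape criteria of
\cite{Suto,Roberts,Bowditch}. Normal families of unstable disks with real
critical points are central in \cite{BS:2002,BS:2004}, and the link between
real Julia sets and the maximum principle goes back to \cite{BLS}. The quartic
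of \S\ref{par:conics} is taken from \cite{BG}, and the passage between its two
factorizations is an Okamoto symmetry (see \cite{CL}). Entropy bounds for word
maps on compact groups were studied by Fried \cite{Fried}.

No result of \cite{Cantat} is used. We quote one substantial theorem, Theorem
\ref{thm:ergodic}, which holds for all complex parameters. It serves only for
the assertions on entropy and on the distribution of periodic points. The
proof that $K(f)$ is real and hyperbolic does not depend on it.

\subsection{Organization of the paper}

Section \ref{par:prelim} collects known facts and two elementary lemmas.
Section \ref{par:hyp} deduces hyperbolicity from three properties of the
surface. Section \ref{par:torus} checks them for the torus and completes the
proof of Theorem \ref{thm:torus}. Sections \ref{par:sphere} and
\ref{par:measure} are needed only for Theorem \ref{thm:sphere}.

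\section{The cubic surfaces and their automorphisms}\label{par:prelim}

\subsection{The sphere minus four points}\label{par:surfaces}

The facts in this paragraph are classical; see \cite{BG,CL,IU}.
The fundamental group of the four punctured sphere is
$\langle g_1,g_2,g_3,g_4\,\vert\, g_1g_2g_3g_4=1\rangle.$ If a representation
$\rho$ into $\SL(2,\C)$ has boundary traces $t_j=\tr\,\rho(g_j),$ then the
traces $x,$ $y,$ $z$ of $\rho(g_1g_2),$ $\rho(g_2g_3),$ $\rho(g_3g_1)$ satisfy
\eqref{eq:surface} with
\begin{equation}\label{eq:param}
\begin{gathered}
A=t_1t_2+t_3t_4,\quad B=t_1t_4+t_2t_3,\quad C=t_1t_3+t_2t_4,\\
D=4-t_1^2-t_2^2-t_3^2-t_4^2-t_1t_2t_3t_4.
\end{gathered}
\end{equation}
The involution $s_z(x,y,z)=(x,y,C-xy-z)$ and its analogues $s_x,$ $s_y$
generate a group $\A$ of automorphisms of $S.$ Their common fixed points are
the singular points of $S.$ They preserve, up to sign, the holomorphic area
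form $\Omega=dx\wedge dy/(2z+xy-C),$ which does not vanish on
$S\setminus\Sing(S).$

The group $\A$ is induced by mapping classes that fix each puncture, and is
identified with the level $2$ congruence subgroup of $\PGL(2,\Z).$ An element
$f$ is hyperbolic if its spectral radius $\lambda=\lambda(f)$ exceeds $1$; the
mapping class is then pseudo-Anosov. Such an $f$ is conjugate in $\A$ to a
cyclically reduced word containing the three involutions. {\sl From now on
$f$ is such a word, in which $s_z$ is applied first,} and $K=K(f).$

Changing the signs of the three coordinates identifies $S_D$ with the surface
of parameters $(0,0,0,D),$ and the action of the level $2$ subgroup on $S_D$
with that of $\A.$ Since Theorem \ref{thm:torus} is unchanged when $f$ is
replaced by a power or a conjugate, our convention applies to it too.

\subsection{Nodes and hyperbolicity}\label{par:orbifold}

Near a node, $S$ is isomorphic to $\C^2/\pm1,$ and we use $\C^2$ as a chart.
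In this chart $\Omega$ lifts to a non vanishing form, and $f$ lifts to a local
biholomorphism, defined up to sign. When all singular points are nodes,
tangent vectors are taken in these charts and measured with a hermitian metric
that is continuous in the charts. The set $K$ is {\sl uniformly hyperbolic} if
there is a continuous invariant splitting $E^s\oplus E^u$ over $K$ such that
$\Vert Df^n_{\vert E^s}\Vert$ and $\Vert Df^{-n}_{\vert E^u}\Vert$ decay
exponentially, uniformly on $K.$ The splitting is unique. So, if $f$ and $K$
are real, it is invariant under complex conjugation, and $K$ is also
hyperbolic for the real map.

\subsection{Dynamics at infinity}\label{par:infinity}

We use the following description from \cite{CL,IU}. The closure $\overline S$
of $S$ in $\P^3(\C)$ is obtained by adding a triangle of lines $\Delta,$ along
which it is smooth. There are two distinct vertices $v_+,$ $v_-$ of $\Delta$
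such that $f$ is holomorphic on $\overline S\setminus\{v_-\}$ and maps
$\Delta\setminus\{v_-\}$ to $v_+.$ The same holds for $f^{-1}$ with $v_+$ and
$v_-$ exchanged.

\begin{lem}\label{lem:infinity}
The set $K$ is compact. Moreover:
\begin{enumerate}
\item if the forward orbit of $m$ is unbounded, the three coordinates of
$f^n$ tend to infinity uniformly near $m,$ and likewise for $f^{-1}$;
\item for every $r>0$ there is a compact set $L\subset S$ such that, if
$n\geq1$ and each of $m$ and $f^n(m)$ has a coordinate of modulus at most $r,$
then $m,f(m),\dots,f^n(m)$ are in $L.$
\end{enumerate}
\end{lem}

\begin{proof}
Two sides of $\Delta$ through $v_+$ are contracted, so $Df(v_+)=0.$ Hence
$v_+$ has arbitrarily small open neighborhoods $V^+$ with $f(V^+)\subset V^+,$
on which $f^n\to v_+$ uniformly. Define $V^-$ in the same way for $f^{-1}.$
All three coordinates tend to infinity at a vertex: for instance, if $y/x,$
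$z/x$ and $1/x$ tend to $0,$ then \eqref{eq:surface} gives $yz/x\to-1.$

The set $V^-\cup f^{-1}(V^+)$ is a neighborhood of $\Delta,$ so its complement
$L_0$ is a compact subset of $S,$ and $K=\bigcap_{n\in\Z} f^n(L_0)$ is compact.
For (1), choose $V^-$ not containing $m.$ The forward orbit of $m$ avoids
$V^-$ and leaves $L_0,$ so it enters $V^+.$ For (2), choose $V^\pm$ on which
all coordinates have modulus larger than $r.$ For $0\leq k<n,$ the point
$f^k(m)$ is neither in $V^-$ nor in $f^{-1}(V^+),$ so we can take
$L=L_0\cup f(L_0).$
\end{proof}

\subsection{Entropy}

On the minimal resolution of $\overline S,$ the map $f$ is birational and
algebraically stable, with dynamical degree $\lambda$ (see \cite{CL}, and
\cite{IU} when $S$ is smooth). Since $v_+$ is fixed and different from $v_-,$
it satisfies the Bedford--Diller condition. Let $\omega$ be the pull-back of
the Fubini--Study form. By \cite{DF}, the limits
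$T^\pm=\lim\lambda^{-n}(f^{\pm n})^*\omega$ exist. The next statement combines
the main theorem of \cite{BD} with Theorems 1 and 2 of \cite{Dujardin} (see
\cite{JR} for a summary, and Theorem B in the arXiv version of \cite{CL} for
the entropy).

\begin{thm}\label{thm:ergodic}
For all complex parameters, the entropy of $f$ on $K$ is $\log\lambda.$
A positive multiple $\mu$ of $T^+\wedge T^-$ is an invariant probability
measure, which gives no mass to curves, is mixing, and has entropy
$\log\lambda.$ The saddle periodic points equidistribute towards $\mu.$
\end{thm}

By Poincar\'e recurrence, $\mu$ is supported on $K.$

\subsection{An escape lemma}

Here the parameters are real.

\begin{lem}\label{lem:escape}
Let $\delta\geq0,$ and let $e_x,$ $e_y,$ $e_z$ be continuous real functions of
$x,$ $y,$ $z$ respectively. Assume that, on $S(\R),$
\begin{equation}\label{eq:escape}
e_z+e_z\circ s_z\geq 2(\delta+e_x+e_y)\quad\text{wherever } e_x,e_y\geq0,
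\end{equation}
and that the same holds after any permutation of $x,y,z.$ If $m$ is a real
point of $K$ at which $e_x,e_y\geq0,$ then $\delta=0,$ and $e_x,$ $e_y,$ $e_z,$
$e_z\circ s_z$ vanish at $m.$
\end{lem}

\begin{proof}
Applying the letters of $f$ and $f^{-1}$ one at a time, we get a bounded
sequence $(m_k)_{k\in\Z}$ with $m_0=m$ and $m_1=s_z(m).$ Reversing its
direction if necessary, assume that $e:=e_z(m_1)\geq e_z(m_0).$ By
\eqref{eq:escape}, $m_1$ has the following property: the three values
$e_x,e_y,e_z$ are non negative, and the one that has just been changed is at
least $\delta$ plus the sum of the other two.

This property passes from $m_k$ to $m_{k+1}.$ Indeed, if $s_z$ has just been
applied and $s_x$ comes next, the new value of $e_x$ is at least
$2(\delta+e_y+e_z)-e_x\geq\delta+e_y+e_z.$ So the successive new values
do not decrease, and once the three letters have occurred they increase by at
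least $e$ at each step. Thus $e=0,$ and \eqref{eq:escape} gives the conclusion.
\end{proof}

\section{Real ellipses and uniform hyperbolicity}\label{par:hyp}

\subsection{A criterion}

Let the parameters be real, and put $C_s=S\cap\{x=s\}.$ The letter $\tau$
denotes one of the coordinates $x,$ $y.$ Suppose that there are open real
intervals $J_x,$ $J_y,$ both containing $(-2,2),$ with the following properties.
\begin{itemize}
\item[(P1)] The singular points of $S$ are nodes. For $s\in[-1,1],$ the conic
$C_s$ avoids them and is an ellipse: it is isomorphic to $\C^*,$ with the unit
circle as its set of real points.
\item[(P2)] If $m\in C_s$ with $s\in[-1,1],$ and $\tau(f^n(m))\in J_\tau$ for
some $n\neq0,$ then $m$ is real.
\item[(P3)] At each real point of $K\setminus\Sing(S),$ we have $x\in J_x$ or
$y\in J_y.$
\end{itemize}

\begin{thm}\label{thm:criterion}
If {\rm(P1), (P2)} and {\rm(P3)} hold, then $K$ is contained in $S(\R)$ and is
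uniformly hyperbolic.
\end{thm}

For $n\geq1,$ define
$$
E_n=\{m\in S(\C)\ \vert\ x(f^n(m))\in[-1,1]\text{ and }
x(f^{-n}(m))\in[-1,1]\}.
$$
By (P2), $E_n$ is real. By Lemma \ref{lem:infinity}, the sets $f^k(E_n)$ with
$\vert k\vert\leq n$ lie in a fixed compact set, so that $E_n$ can accumulate
only on $K$ as $n\to\infty.$

\subsection{Bounded orbits are real}

\begin{pro}\label{pro:real}
Every $m_0\in K$ is real, and its distance to $E_n$ tends to $0.$
\end{pro}

\begin{proof}
Let $p=\Re m_0\in\R^3.$ The function
$$
h(m)=3\Vert\Im m\Vert^2-\Vert m-p\Vert^2
$$
is strictly plurisubharmonic on $\C^3,$ and $h(m_0)=2\Vert\Im m_0\Vert^2.$ Let
$g$ be the Green function of $[-1,1]$: it is continuous on $\C,$ zero on
$[-1,1],$ positive and harmonic elsewhere, and tends to $+\infty$ at infinity.
Put
$$
u_n=g(x\circ f^n)+g(x\circ f^{-n}).
$$
Let $U$ be a bounded open neighborhood of $K$ in $S.$ The sequence $u_n(m_0)$
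is bounded by a constant $c,$ while $u_n\to+\infty$ uniformly on $\partial U$
by Lemma \ref{lem:infinity}. So, for fixed $\epsilon>0$ and large $n,$ the
maximum of $h-\epsilon u_n$ on $\overline U$ is attained at a point
$m_n\in U.$

We claim that $m_n\in E_n.$ Suppose for instance that
$x(f^n(m_n))\notin[-1,1].$ The level curve of $x\circ f^{-n}$ through $m_n$
contains a small non constant holomorphic disk centered at $m_n.$ On this disk
$u_n$ is harmonic, and $h$ is subharmonic but not harmonic. This contradicts
the maximum principle.

Thus $m_n$ is real and $u_n(m_n)=0.$ Comparing the values at $m_n$ and $m_0,$
we get $2\Vert\Im m_0\Vert^2+\Vert m_n-p\Vert^2\leq c\,\epsilon.$ Since
$\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Disks of definite size}

\begin{lem}\label{lem:disks}
For $n\geq1,$ $m\in E_n$ and $\tau\in\{x,y\},$ there is a holomorphic map
$\varphi=\varphi_{n,m,\tau}:\disk\to S\setminus\Sing(S)$ with $\varphi(0)=m$
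such that
\begin{enumerate}
\item $x\circ f^{-n}\circ\varphi$ is constant;
\item $\tau\circ\varphi-\tau(m)$ is a Blaschke product of degree $1$ or $2$;
\item $\tau\circ\varphi$ has no critical value in $J_\tau.$
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_s\simeq\C^*$ be the ellipse through $f^{-n}(m),$ and let $P$ be the
restriction of $\tau\circ f^n$ to it. This Laurent polynomial is real on the
unit circle and proper (Lemma \ref{lem:infinity}). So it has poles of the same
order $k\geq1$ at $0$ and $\infty,$ and has $2k$ zeros and $2k$ critical
points in $\C^*.$

By (P2), $P^{-1}(J_\tau)$ is contained in the circle. Near a critical point,
the preimage of a real interval has at least four branches; hence $P$ has no
critical value in $J_\tau.$ In particular its zeros are simple and lie on the
circle. By Rolle's theorem there is a critical point between any two
consecutive zeros, and this accounts for all critical points. Thus $k$ of them
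have a value $\geq2$ and $k$ have a value $\leq-2.$

Assume that $\tau(m)\geq0,$ the other case being symmetric, and put
$W=\C\setminus(-\infty,-2].$ By the Riemann--Hurwitz formula, $P^{-1}(W)$ has
Euler characteristic $2k-k=k,$ so it has at least $k$ components. Each
component contains a zero of $P,$ and the zeros are joined in pairs by the $k$
arcs of the circle on which $P>0.$ So there are exactly $k$ components, each
with two zeros and one critical point.

The disk $W'$ of center $\tau(m)$ and radius $1$ is contained in $W.$
Therefore the component of $P^{-1}(W')$ containing $f^{-n}(m)$ is a
topological disk, on which $P$ has degree $1$ or $2.$ Take for $\varphi$ a
Riemann map onto this component, centered at $f^{-n}(m),$ followed by $f^n.$
\end{proof}

By (1), (2) and Lemma \ref{lem:infinity}, there is a compact set $L,$
independent of $n,$ $m$ and $\tau,$ such that
\begin{equation}\label{eq:bounded}
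f^{-k}(\varphi_{n,m,\tau}(\disk))\subset L\qquad(0\leq k\leq n).
\end{equation}

\begin{lem}\label{lem:size}
There is $c>0$ such that, for all large $n$ and all $m\in E_n,$ one of the two
vectors $\varphi_{n,m,x}'(0),$ $\varphi_{n,m,y}'(0)$ has norm at least $c.$
\end{lem}

\begin{proof}
Otherwise both vectors tend to $0$ along a sequence $m_j\in E_{n_j},$
$n_j\to\infty.$ By \eqref{eq:bounded} and Montel's theorem, we may assume that
$m_j\to m\in K$ and that the corresponding disks $\varphi_{j,\tau}$ converge to
maps $\varphi_\tau.$ Up to a unimodular factor, the Blaschke products are
$\zeta$ or $\zeta(\zeta-a)/(1-\overline a\zeta).$ So their limit
$\tau\circ\varphi_\tau-\tau(m)$ vanishes at $0$ to order $1$ or $2.$

If $m$ is a smooth point, (P3) provides $\tau$ with $\tau(m)\in J_\tau.$ As
$\varphi_\tau'(0)=0,$ Hurwitz's theorem shows that $\tau\circ\varphi_{j,\tau}$
has critical values tending to $\tau(m).$ This contradicts Lemma
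\ref{lem:disks}\,(3).

If $m$ is a node, the maps $\varphi_{j,\tau}$ avoid it, so they lift to the
chart $\C^2$ on a fixed small disk. A limit of these lifts vanishes at $0$
together with its derivative. Since $\tau$ is an even function in the chart,
$\tau\circ\varphi_\tau-\tau(m)$ vanishes to order at least $4,$ again a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $\varphi=\varphi_{n,m,\tau}$ and $n\geq2k.$ By \eqref{eq:bounded}, the disk
$f^{-k}\circ\varphi$ takes its values in
$\bigcap_{\vert j\vert\leq k}f^j(L).$ These compact sets decrease to a subset
of $K,$ which is real by Proposition \ref{pro:real}. So the imaginary part of
$f^{-k}\circ\varphi$ is uniformly small when $k$ is large. The imaginary part
of a holomorphic function on $\disk$ controls its oscillation on
$\frac12\disk$; hence the image of $\frac12\disk$ has small diameter. It
avoids the nodes, so it lifts to a chart, again with small diameter. By
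Cauchy's inequality,
$$
\Vert Df^{-k}(\varphi'(0))\Vert\leq\epsilon_k,
$$
where $\epsilon_k\to0$ does not depend on $n,$ $m,$ $\tau.$

Now let $m\in K.$ By Proposition \ref{pro:real}, it is a limit of points
$m_n\in E_n.$ Normalize the vectors given by Lemma \ref{lem:size} and take a
limit. We obtain a unit vector $v$ at $m$ with
\begin{equation}\label{eq:contract}
\Vert Df^{-k}(v)\Vert\leq\epsilon_k/c\quad\text{for all } k.
\end{equation}
Since $f$ preserves $\vert\Omega\vert,$ two independent vectors cannot both
tend to $0$ under $Df^{-k}.$ The line $E^u(m)=\C v$ is therefore unique, and
$E^u$ is invariant. It is continuous because \eqref{eq:contract} is a closed
condition. For some $N$ we have
$\Vert Df^{-N}_{\vert E^u}\Vert\leq1/2$ everywhere on $K,$ so the decay is
exponential.

The hypotheses also hold for $f^{-1},$ which gives $E^s.$ If $E^s(m)=E^u(m),$
both $Df^N$ and its inverse would contract this line, for $N$ large. Thus
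$E^s\oplus E^u$ is a hyperbolic splitting. \qed

\section{The once punctured torus}\label{par:torus}

We prove Theorem \ref{thm:torus}. The upper bound on the entropy is part of
Theorem \ref{thm:ergodic}. On $S_D,$ the function $z'=z\circ s_z$ satisfies
\begin{equation}\label{eq:disc}
z+z'=xy,\qquad (z-z')^2=(x^2-4)(y^2-4)+4(D-4).
\end{equation}
Since $\vert z\vert+\vert z'\vert\geq\vert xy\vert,$ Lemma \ref{lem:escape}
applies with $\delta=0$ and $e_x=\vert x\vert-2,$ $e_y=\vert y\vert-2,$
$e_z=\vert z\vert-2.$ If a real point of $K$ has
$\vert x\vert,\vert y\vert\geq2,$ then $x,y,z,z'$ all have modulus $2,$ and
\eqref{eq:disc} forces $z=z'=xy/2$ and $D=4.$ The point is then one of the four
nodes of $S_4.$ In other words,
\begin{equation}\label{eq:P3}
\min(\vert x\vert,\vert y\vert)<2\quad
\text{on }K(f,\R),\text{ except at the nodes of }S_4.
\end{equation}

\subsection{The case $D\geq4$}

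We apply Theorem \ref{thm:criterion} with $J_x=J_y=(-2,2).$ The surface is
smooth for $D>4$ and has four nodes for $D=4,$ and (P3) is \eqref{eq:P3}. For
$s=2\cos\theta\in[-1,1],$ put $q=\sqrt{(D-4)/(4-s^2)}$ and $p=\sqrt{1+q^2}.$
For $w\in\C^*,$ send $\alpha$ and $\beta$ to
$$
\mA=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad
\mB=\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}
\begin{pmatrix}p&q\\q&p\end{pmatrix}.
$$
Then $y=p(w+w^{-1})$ and $z=p(e^{i\theta}w+e^{-i\theta}w^{-1}).$ This
parametrizes $C_s,$ with real points $\vert w\vert=1,$ and proves (P1).

For $n\neq0,$ the function $\tau\circ f^n$ is the trace of a primitive element
$\gamma$ of $F_2.$ It is not conjugate to $\alpha^{\pm1},$ because the matrix
of $f$ is hyperbolic and congruent to the identity modulo $2.$ Up to conjugacy
and inversion, $\gamma$ is therefore a word in $\alpha^{\pm1}$ and $\beta$ in
which $\beta$ occurs and $\beta^{-1}$ does not. The homography $\mA$ preserves
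the unit disk. If $\vert w\vert<1,$ then $\mB$ maps the closed disk into the
open disk. So does the image of $\gamma,$ which thus has an attracting fixed
point and a trace outside $[-2,2].$ If $\vert w\vert>1,$ use the exterior of
the disk instead. This proves (P2).

Consequently $K$ is real and uniformly hyperbolic, and its entropy is
$\log\lambda.$ This gives (1), (2) and (3).

For (4), consider the set of $(x,y)\in\R^2$ where the expression for
$(z-z')^2$ in \eqref{eq:disc} is non negative. It contains the square
$[-2,2]^2$ and the four quadrants $\vert x\vert,\vert y\vert\geq2,$ and any
other point of it is joined to the square by decreasing the modulus of its
larger coordinate. So it is connected. The surface $S_D(\R)$ is the union of
two continuous graphs over this set, and they meet above $(0,\sqrt D).$

\subsection{The case $D<4$}

We show that (1)--(4) all fail. By \eqref{eq:disc}, on $S_D(\R)$ we have
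$(x^2-4)(y^2-4)\geq4(4-D)>0,$ and the same for the other pairs of coordinates.
Thus $x$ omits the values $\pm2,$ although it is unbounded above and below, and
$S_D(\R)$ is not connected. Moreover, the three coordinates are either all
inside or all outside $(-2,2),$ so $\Sigma=S_D(\R)\cap(-2,2)^3$ is compact and
invariant. By \eqref{eq:P3}, $K(f,\R)=\Sigma.$

If $D\leq0,$ then $\Sigma$ has at most one point and the real entropy is zero.
If $0<D<4,$ then $\Sigma$ is a sphere, swept out by the ellipses
$y^2+z^2-syz=D-s^2.$ A hyperbolic splitting for an area preserving map would
give a continuous line field on this sphere. So (3) fails in both cases. The
next lemma shows that (1) fails.

\begin{lem}
If $0<D<4,$ the entropy of $f$ on $\Sigma$ is smaller than $\log\lambda.$
\end{lem}

\begin{proof}
Let $\sigma_1:(\alpha,\beta)\mapsto(\alpha,\alpha\beta)$ and
$\sigma_2:(\alpha,\beta)\mapsto(\alpha\beta,\beta).$ Every matrix of
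$\SL(2,\Z)$ of trace $>2$ is conjugate to a product of the matrices of
$\sigma_1$ and $\sigma_2$ in which both occur. After taking a power and a
conjugate, we may thus assume that $f$ is induced by
$\rho\mapsto\rho\circ\sigma,$ where $\sigma=\sigma_1\sigma_2\sigma'$ and
$\sigma'$ is a product of $\sigma_1$'s and $\sigma_2$'s involving $\sigma_2.$
Since $\sigma_1\sigma_2$ maps $(\alpha,\beta)$ to
$(\alpha\alpha\beta,\alpha\beta),$ the word $\sigma(\alpha)$ begins with
$\alpha\alpha\beta\alpha.$ Let $M$ be the positive matrix whose rows count the
letters of $\sigma(\alpha)$ and $\sigma(\beta)$; its spectral radius is
$\lambda.$

The set $\mathcal R$ of pairs $(\mA,\mB)\in\SU(2)^2$ with
$\tr[\mA,\mB]=D-2$ is compact and contains no commuting pair. It is a
principal $\SO(3)$-bundle over $\Sigma$ (see \cite{Goldman}), and $f$ lifts to
the map that evaluates the words $\sigma(\alpha)$ and $\sigma(\beta).$ Write a
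tangent vector as $(\xi\mA,\eta\mB),$ with $\xi,\eta\in\mathfrak{su}(2).$ The
components $\xi',$ $\eta'$ of its image are sums with one term per letter, and
each term is the image of $\xi$ or $\eta$ by an isometry $\Ad(\text{prefix}).$
The first three occurrences of $\alpha$ in $\sigma(\alpha)$ contribute
$$
\xi+\Ad(\mA)\xi+\Ad(\mA^2\mB)\xi.
$$
If this had norm $3\Vert\xi\Vert\neq0,$ then $\mA$ and $\mB$ would both fix
$\xi,$ and would commute. By compactness its norm is at most
$(3-\epsilon)\Vert\xi\Vert$ for some $\epsilon\in(0,1).$

So $(\Vert\xi'\Vert,\Vert\eta'\Vert)$ is bounded, entry by entry, by $M'$
applied to $(\Vert\xi\Vert,\Vert\eta\Vert),$ where $M'$ is $M$ with its first
entry decreased by $\epsilon.$ By the Perron--Frobenius theorem, the spectral
radius $\lambda'$ of $M'$ is smaller than $\lambda.$ Hence
$\Vert Df^n\Vert=O(\lambda'^n)$ on $\Sigma.$ As $f$ preserves area, at most one
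Lyapunov exponent is positive, and Ruelle's inequality (see \cite{KH}) bounds
the entropy by $\log\lambda'.$
\end{proof}

Finally, (2) implies (1): if all periodic points are real, the measure $\mu$
of Theorem \ref{thm:ergodic} is supported on $S_D(\R).$ So (2) fails too, and
Theorem \ref{thm:torus} is proved. \qed

\section{The four punctured sphere}\label{par:sphere}

In this section the parameters are real and $S(\R)$ is connected. We check
(P1), (P2) and (P3).

\subsection{The conic fibrations}\label{par:conics}

Let $F=x^2+y^2+z^2+xyz-Ax-By-Cz-D,$ with partial derivatives $F_x,F_y,F_z.$
Expanding both sides, one finds
\begin{equation}\label{eq:conic}
F_y^2-xF_yF_z+F_z^2=(4-x^2)F+Q_x(x),
\end{equation}
where
$$
Q_x(X)=(4-X^2)(D+AX-X^2)+B^2+C^2-BCX.
$$
For fixed $x\neq\pm2,$ the pair $(F_y,F_z)$ is a system of real affine
coordinates on the $(y,z)$-plane. Define $Q_y$ by exchanging $A$ and $B.$ If
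the parameters are given by \eqref{eq:param}, a second expansion gives
$$
Q_x=q_{12}\,q_{34},\qquad Q_y=q_{23}\,q_{14},\qquad
q_{jk}=X^2-t_jt_kX+t_j^2+t_k^2-4.
$$
When $t_j=2\cosh L_j$ and $t_k=2\cosh L_k,$ the roots of $q_{jk}$ are
$2\cosh(L_j\pm L_k).$ When $t_j=2i\sinh l_j$ and $t_k=2i\sinh l_k,$ they are
$-2\cosh(l_j+l_k)$ and $2\cosh(l_j-l_k).$

\begin{lem}\label{lem:roots}
Each of $Q_x,$ $Q_y$ has two roots in $[2,\infty)$ and two in $(-\infty,-2],$
counted with multiplicity. The parameters of $S$ can be written in the form
\eqref{eq:param} in each of the following two ways:
\begin{enumerate}
\item[(a)] with real $t_j$ such that $\vert t_j\vert\geq2$ and $t_1t_2t_3t_4<0$;
\item[(b)] with all $t_j$ in $i\R.$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $Q_x$ has at most one root in $[2,\infty).$ Note that $Q_x$ is
monic and $Q_x(2)=(B-C)^2.$

If $B=C,$ then $Q_x'(2)>0.$ The fiber $x=2$ has equation
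$(y+z)^2-B(y+z)=D+2A-4,$ whose discriminant is $-Q_x'(2),$ so it has no real
point. But $x$ takes all real values of modulus $>2$ on $S(\R),$ by
\eqref{eq:conic}. This contradicts connectedness.

If $B\neq C,$ then $Q_x>0$ on $[2,\infty).$ On $S,$ equation \eqref{eq:conic}
reads
$$
(2+x)(F_y-F_z)^2+(2-x)(F_y+F_z)^2=4Q_x(x).
$$
So $F_y-F_z$ does not vanish on $S(\R)\cap\{x\geq2\},$ and it takes both signs
on each fiber with $x>2.$ It equals $C-B$ when $x=2.$ The set where $x\geq2$
and $(F_y-F_z)(C-B)<0$ is thus open, closed, non empty and proper in $S(\R),$
again a contradiction.

The substitution $(x,y)\mapsto(-x,-y)$ gives the two negative roots, and
exchanging $x$ and $y$ gives the assertion on $Q_y.$

Now write $Q_x=q_{12}q_{34}.$ Grouping the roots of the same sign, we can do so
with $t_1,t_2,t_3\geq2$ and $t_4\leq-2.$ Grouping roots of opposite signs, we
can do so with all $t_j\in i\R.$ The coefficients of $Q_x$ determine $A,$ $D,$
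$BC$ and $B^2+C^2.$ So \eqref{eq:param} holds, up to exchanging $B$ and $C$ and
changing both their signs. These two operations are realized by exchanging
$t_1$ and $t_2$ and by changing both their signs.
\end{proof}

We define $J_\tau$ as the open interval between the smallest and the largest
root of $Q_\tau.$ For $s\in[-1,1]$ we have $Q_x(s)>0,$ so \eqref{eq:conic}
shows that $C_s$ is an ellipse which avoids $\Sing(S).$

\subsection{Escaping quadrants}

At a singular point of $S,$ \eqref{eq:conic} shows that $x$ is a multiple root
of $Q_x,$ hence an endpoint of $J_x.$ The same holds for $y,$ and
$z=(C-xy)/2.$ Singular points are therefore real, and they belong to $K.$ The
next lemma thus proves (P3) and completes the proof of (P1).

\begin{lem}
A real point $m$ of $K$ with $x\notin J_x$ and $y\notin J_y$ is a node, with
an indefinite real tangent cone.
\end{lem}

\begin{proof}
Use parameters of type (a). Changing the signs of two coordinates amounts to
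changing the signs of two of the $t_j,$ so we may assume that $x(m)$ and $y(m)$
are negative. Formulas \eqref{eq:param} are invariant under $t\mapsto-t$ and
under double transpositions of the $t_j.$ So we may also assume that
$t=(a,-b,-d,-c)$ with $a,b,c,d\geq2.$ Then $A=cd-ab,$ $B=bd-ac,$ $C=bc-ad.$ Put
$$
e_x=-x-b,\qquad e_y=-y-c,\qquad e_z=-z-d.
$$
The relation $z+z\circ s_z=C-xy$ becomes
$$
e_z+e_z\circ s_z=(a-2)d+c\,e_x+b\,e_y+e_xe_y,
$$
and similarly for $s_x$ and $s_y.$ Hence \eqref{eq:escape} holds with
$\delta=a-2.$ The polynomial $q_{12}$ has a root $\leq-b$ and $q_{14}$ has a
root $\leq-c,$ so $e_x,e_y\geq0$ at $m.$ By Lemma \ref{lem:escape}, $a=2$ and
$m=(-b,-c,-d).$ This point is fixed by the three involutions, so it is
singular. The Hessian of $F$ at $m$ has positive diagonal and determinant
$8-2bcd-2(b^2+c^2+d^2)<0.$
\end{proof}

\subsection{Twisting along an elliptic curve}

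To prove (P2), we use parameters of type (b), say $t_j=2i\sinh l_j.$ Let
$I_{jk}\supset(-2,2)$ be the open interval between the roots of $q_{jk},$ so
that $J_x=I_{12}\cup I_{34}$ and $J_y=I_{23}\cup I_{14}.$

A matrix of $\SL(2,\C)$ with trace $t_j$ can be written as
$h=i(\sinh l_j+N\cosh l_j),$ with $\tr N=0$ and $N^2=1.$ For two such matrices
$h,$ $h',$ with traces $t_j,$ $t_k,$
$$
\tr(hh')=-2\sinh l_j\sinh l_k-\cosh l_j\cosh l_k\;\tr(NN').
$$
Thus $\tr(hh')\in I_{jk}$ if and only if $\tr(NN')\in(-2,2).$ If $h$ fixes $0$
and $\infty$ and $h'$ fixes $p$ and $q,$ then $\tr(NN')=\pm2(p+q)/(p-q),$ and
the condition means that $p/q$ is a negative real number. In particular:
\begin{itemize}
\item[$(*)$] {\sl if a circle passes through the fixed points of $h,$ and both
fixed points of $h'$ lie strictly on one side of it, then
$\tr(hh')\notin I_{jk}.$}
\end{itemize}

\smallskip
{\sl Step 1: a parametrization of $C_s$}. Let $s\in[-1,1].$ Taking real
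reflections for the matrices $N,$ we find $h_1,\dots,h_4$ with traces
$t_1,\dots,t_4$ and $\tr(h_1h_2)=\tr(h_3h_4)=s.$ Each $h_j$ is $i$ times a real
matrix of determinant $-1,$ and has real fixed points. After conjugating each
pair in $\GL(2,\R),$ the products $h_1h_2$ and $h_3h_4$ are mutually inverse
rotations. Pass to the disk model. Then $h_1h_2=(h_3h_4)^{-1}$ is diagonal, and
each $h_j$ exchanges the two sides of the unit circle $\Gamma$ and has its
fixed points on $\Gamma.$

For $w\in\C^*,$ let $T={\rm diag}(w,1)$ and define $\rho_w$ by
$$
(g_1,g_2,g_3,g_4)\mapsto(h_1,\ h_2,\ Th_3T^{-1},\ Th_4T^{-1}).
$$
Its character lies in $C_s,$ and is real when $\vert w\vert=1.$ No $h_j$ fixes
$0$ or $\infty,$ so the off-diagonal entries of $h_2$ and $h_3$ are not zero.
Hence $y=c_0+c_1w+c_2w^{-1}$ with $c_1c_2\neq0.$ The map $\C^*\to C_s$ is
therefore proper, and so it is onto.

\smallskip
{\sl Step 2: the word of a simple curve}. The curve $g_1g_2$ cuts the sphere
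into two pairs of pants, with groups $G=\langle g_1,g_2\rangle$ and
$G'=\langle g_3,g_4\rangle.$ Call an element of $G$ or $G'$ {\sl odd} if it has
odd length in these generators. For $n\neq0,$ the function $\tau\circ f^n$ is
the trace of a simple closed curve $\gamma,$ which separates the punctures in
the same way as the curve of $\tau.$ As $f$ is pseudo-Anosov, $\gamma$ is not
isotopic to $g_1g_2.$

Let $\{j,k\}$ be either of the two pairs of punctures cut off by $\gamma.$ Then
$\gamma$ bounds a neighborhood of an embedded arc from $j$ to $k.$ Put this arc
in minimal position with the curve $g_1g_2$; they cross $\ell\geq1$ times. Each
piece of the arc between two crossings separates the two punctures of its pair
of pants, and so defines an odd element. Thus, up to conjugacy and inversion,
$$
\gamma=g_j\cdot ug_ku^{-1},\qquad u=u_0u_1\cdots u_\ell,
$$
where the $u_r$ lie alternately in $G$ and $G',$ the elements
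$u_1,\dots,u_{\ell-1}$ are odd, $u_0$ is in the same group as $g_j,$ and
$u_\ell$ is in the same group as $g_k.$

\smallskip
{\sl Step 3: ping-pong}. Let $\vert w\vert\neq1.$ Under $\rho_w,$ the group $G$
preserves $\Gamma$ and the group $G'$ preserves $\Gamma'=T(\Gamma).$ These two
circles bound disjoint closed disks $\mathcal D$ and $\mathcal D'$ of the
Riemann sphere. Odd elements of $G$ map $\mathcal D'$ into $\mathcal D,$ and
odd elements of $G'$ map $\mathcal D$ into $\mathcal D'.$

Say that $g_j\in G,$ the other case being symmetric. The fixed points of $g_k$
lie on the circle of its group, and $u_\ell$ keeps them there. Applying
$u_{\ell-1},\dots,u_1$ in turn brings both into $\mathcal D',$ hence strictly
on one side of $\Gamma.$ This remains true after applying $u_0.$ The resulting
points are the fixed points of $ug_ku^{-1},$ whereas those of $g_j$ lie on
$\Gamma.$ By $(*),$ $\tr\,\rho_w(\gamma)\notin I_{jk}.$

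This holds for both pairs $\{j,k\},$ so $\tr\,\rho_w(\gamma)\notin J_\tau,$ and
(P2) is proved. Theorems \ref{thm:criterion} and \ref{thm:ergodic} now give
assertions (1), (2) and (3) of Theorem \ref{thm:sphere}.

\section{The measure of maximal entropy}\label{par:measure}

It remains to prove assertion (4). In view of Theorem \ref{thm:ergodic}, we
must show that $\mu$ has support $K$ and is the only measure of maximal
entropy. Both facts follow from (1) and (2) by standard arguments.

\subsection{Green functions}

Let $u=\frac12\log(1+\Vert\cdot\Vert^2),$ a potential of $\omega$ on $S.$ Near
$v_+,$ take coordinates $(\xi,\eta)$ in which $\Delta=\{\xi\eta=0\},$ and put
$\ell=(-\log\vert\xi\vert,-\log\vert\eta\vert).$ By \S\ref{par:infinity},
$\xi\circ f$ and $\eta\circ f$ are units times monomials with positive
exponents. So $\ell\circ f-N\ell$ is bounded and pluriharmonic, for a positive
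matrix $N,$ and $u=\ell_1+\ell_2+O(1).$ The spectral radius of $N$ is the
growth rate of the orders of the poles of $f^n$ along $\Delta,$ that is, the
dynamical degree $\lambda.$

Summing a geometric series, we see that on a small $V^+$ the functions
$\lambda^{-n}u\circ f^n$ are $O(u)$ and converge locally uniformly to a
positive pluriharmonic function. Orbits starting in a given compact set stay in
a fixed compact set until they enter $V^+$ (see the proof of Lemma
\ref{lem:infinity}). If this happens at time $k,$ then
$\lambda^{-n}u\circ f^n=O(\lambda^{-\min(k,n)}).$ Therefore the limit
$$
G^+=\lim\lambda^{-n}u\circ f^n
$$
is locally uniform on $S.$ It is continuous and plurisubharmonic, vanishes
exactly on the bounded forward orbits, and is pluriharmonic elsewhere. On $S$
we have $T^+=dd^cG^+.$ Moreover $(dd^cG^+)^2=0,$ since
$dd^c\max(G^+,\epsilon)\wedge dd^cG^+=0$ for all $\epsilon>0.$

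Define $G^-$ in the same way for $f^{-1}.$ Then $G=G^++G^-$ is non negative,
vanishes exactly on $K,$ and $(dd^cG)^2$ is a multiple of $\mu.$ This also
holds in the chart at a node, since neither measure has atoms.

\subsection{The support}

Suppose that $m_0=(x_0,y_0,z_0)\in K$ is not in the support of $\mu.$ Then
$(dd^cG)^2=0$ near a small closed ball $U$ centered at $m_0$ in a chart.
Consider the pluriharmonic function
$$
h=\delta-\Re\big((x-x_0)^2+(y-y_0)^2+(z-z_0)^2\big).
$$
Since $K$ is real, $h<0$ on $K\cap\partial U$ if $\delta>0$ is small. As $G>0$
off $K,$ we get $\epsilon h\leq G$ on $\partial U$ for some $\epsilon>0.$ By the
Bedford--Taylor comparison principle \cite{BT}, the same inequality holds in
$U.$ At $m_0$ it reads $\epsilon\delta\leq0,$ a contradiction. So the support
of $\mu$ is $K.$ Since $\mu$ is mixing, $f$ is topologically mixing on $K.$

\subsection{Uniqueness}

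If $S$ is smooth, $K$ is a locally maximal, topologically mixing hyperbolic
set. By Bowen's theorem it has a unique measure of maximal entropy
(see \cite{KH}).

If $S$ has nodes, we pass to a finite cover. Choose the charts at the nodes so
that the real points of $S$ are the images of $\R^2\cup i\R^2.$ Let
$\widetilde K$ be the set of unit vectors $v\in E^u$ such that $v$ or $iv$ is
real (in the chart, near a node). Multiplication by $i$ generates an action of
$\Z/4\Z$ on $\widetilde K$ with quotient $K,$ which commutes with the
homeomorphism $\widetilde f(v)=Df(v)/\Vert Df(v)\Vert.$ Locally,
$\widetilde K$ is identified with the preimage of $K$ in a chart, and
$\widetilde f$ with a lift of $f.$ Since $K$ is hyperbolic and contains all
bounded orbits, local stable and unstable manifolds give $\widetilde K$ the
structure of a Smale space.

By \cite[Chapter 7]{Ruelle}, the non wandering set of $\widetilde f$ is a
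finite union of disjoint basic sets, each has a unique measure of maximal
entropy, and every forward orbit is attracted by one of them. Lifting a dense
forward orbit of $K,$ we find a basic set $\Lambda$ that projects onto $K.$ So
the basic sets are the $i^k\Lambda,$ and their measures of maximal entropy all
have the same projection to $K.$ Any measure of maximal entropy on $K$ lifts to
one on $\widetilde K,$ which is a convex combination of these. It is therefore
equal to that projection. This completes the proof of Theorem
\ref{thm:sphere}. \qed

\end{document}
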